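\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\E{{\sf E}}
\def\eps{\varepsilon}
\def\sep{\text{\rm sep}}
\def\Gb{\mathbf{G}}
\def\RR{\mathcal{R}}

\title{Hyperfinite graphings and local improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short, elementary proof that hyperfiniteness of graphings is
invariant under local equivalence. The proof repeatedly picks a random set of
nodes and cuts out its small components whenever this pays. It needs neither a
common lift of the two graphings nor the rounding of a fractional partition.
It also replaces the logarithmic loss in the bounds of Schramm and Lov\'asz by
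a factor of $2$, which answers a question of Lov\'asz.
\end{abstract}

\section{Introduction}

\subsection{Local certificates}

Suppose that two graphings have the same neighborhood statistics, and that one
of them can be cut into small pieces cheaply. To cut the other, we would like
to carry the partition over, but there may be no map along which to carry it.

What can be carried over for free is a function that is computed from a
bounded neighborhood of each node. We construct such a function which
certifies the cost of partitioning up to a factor of $2$. It is a feasible
solution of the dual linear program considered by Lov\'asz \cite{Lov}, and it
comes from a simple local search. The proof of the main theorem consists of
Section~\ref{SEC:ISOLATE} and Section~\ref{SEC:MAIN}.

\subsection{Graphings}

All degrees in this paper are bounded by a fixed integer $D\ge1$. A
\emph{graphing} $\Gb$ is a Borel graph on a standard probability space
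$(I,\lambda)$ such that $\int_X\deg_Y\,d\lambda=\int_Y\deg_X\,d\lambda$ for
all Borel sets $X,Y\subseteq I$, where $\deg_Y(x)$ counts the neighbors of $x$
in $Y$. A finite graph with the uniform measure is a graphing.

We use two basic facts about graphings. First, sets and functions obtained
from Borel data by inspecting neighborhoods of bounded radius are Borel (by
the Lusin--Novikov theorem \cite[18.10]{Kec}). Second, the Mass Transport
Principle \cite[18.49]{Book} holds: if $u$ is a bounded Borel function on
$I^2$, supported on pairs at bounded graph distance, then
\begin{equation}\label{EQ:MTP}
\int\sum_y u(x,y)\,d\lambda(x)=\int\sum_x u(x,y)\,d\lambda(y).
\end{equation}
Write $\overline f(A)$ for the average of a function $f$ over a finite set
$A$. Let $H$ be a Borel spanning subgraph with components of bounded size, and
let $H(x)$ be the node set of the component containing $x$. Taking
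$u(x,y)=f(x)/|H(x)|$ for $y\in H(x)$, and $u(x,y)=0$ otherwise, we get
\begin{equation}\label{EQ:AVG}
\int f\,d\lambda=\int\overline f(H(x))\,d\lambda(x)
\end{equation}
for every bounded Borel function $f$.

Let $B(x,r)$ be the subgraph induced by the nodes within distance $r$ of $x$,
rooted at $x$. Two graphings are \emph{locally equivalent} if, for every $r$,
the isomorphism type of $B(x,r)$ at a random node $x$ has the same
distribution in both. A \emph{local function} is a rule $g$ that assigns a
real number $g(x)$ to every node of every graph, depending only on the
isomorphism type of $B(x,r)$ for some fixed $r$. There are finitely many such
types, so a local function has the same integral over locally equivalent
graphings.

\subsection{Hyperfinite graphings}

An edge set $T$ is \emph{$k$-splitting} if its deletion leaves only components
with at most $k$ nodes. With $\deg_T(x)$ denoting the number of edges of $T$
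at $x$, put
\[
\sep_k(\Gb)=\inf_T\ \frac12\int\deg_T\,d\lambda,
\]
the infimum being over Borel $k$-splitting sets. For a graph on $n$ nodes this
is the minimum of $|T|/n$.\footnote{The edge measure in \cite{Lov} counts both
orientations of an edge, which doubles $\sep_k(\Gb)$. This has no effect on
Theorem~\ref{THM:MAIN}.} The graphing is \emph{hyperfinite} if
$\sep_k(\Gb)\to0$ as $k\to\infty$.

\begin{theorem}\label{THM:MAIN}
If $\Gb_1$ and $\Gb_2$ are locally equivalent graphings, then
\[
\sep_k(\Gb_2)\le2\,\sep_k(\Gb_1)\qquad\text{for every }k\ge1.
\]
In particular, if one of them is hyperfinite, then both are.
\end{theorem}

The last assertion is due to Lov\'asz \cite{Book} and Elek \cite{Elek}, and it
is the main theorem of \cite{Lov} (Theorem~3 there). Its quantitative form
\cite[Corollary~13]{Lov} has the factor $\log_2(8D/\sep_k(\Gb_1))$ in place of
$2$. That factor is at least $3$, so Theorem~\ref{THM:MAIN} implies both
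statements.

Both of these proofs construct a third graphing that maps to the given ones
by local isomorphisms, and then have to descend from it. Lov\'asz pushes a
fractional partition forward and rounds it by a measurable greedy algorithm.
Elek builds the third graphing from Bernoulli labels and a relatively
independent joining, and descends using the isoperimetric characterization of
hyperfiniteness by Kaimanovich \cite{Kaim}, which he proves by transfinite
exhaustion. Our proof uses none of these steps.

Several of its ideas have earlier sources. Transferring hyperfiniteness by a
randomized local rule goes back to Schramm \cite{Sch}, who obtains the rule
from a given partition by conditioning, martingale convergence and random
covering. A local partitioning algorithm that needs no given partition was
found by Hassidim, Kelner, Nguyen and Onak \cite{HKNO}; it greedily removes
small sets with small boundary. (See \cite{ASW} for a recent algorithm that
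selects small sets by coin tosses.) Local improvements were used for
constant-time algorithms by Nguyen and Onak \cite{NO}, and in the Borel setting
by Elek and Lippner \cite{EL}. Our improvement step, with its factor $2$, is
modeled on the expansion moves of Boykov, Veksler and Zabih \cite{BVZ}, which
Komodakis and Tziritas \cite{KoTz} explained through duality. The contribution
here is to apply such steps to $k$-splitting sets, where they produce a local
dual solution.

\subsection{Convergent graph sequences}

For finite graphs $G_n$, we write $G_n\to\Gb$ if for every $r$ the distribution
of $r$-balls in $G_n$ tends to that in $\Gb$. A family of finite graphs is
\emph{hyperfinite} if $\sep_k\to0$ uniformly over the family. The same proof
gives the following.

\begin{theorem}\label{THM:SEQ}
If $G_n\to\Gb$, then for every $k\ge1$,
\[
\tfrac12\sep_k(\Gb)\le\liminf_{n\to\infty}\sep_k(G_n)
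\le\limsup_{n\to\infty}\sep_k(G_n)\le2\,\sep_k(\Gb).
\]
In particular, $\Gb$ is hyperfinite if and only if the family $\{G_n\}$ is.
\end{theorem}

The last assertion is the theorem of Schramm \cite{Sch}; see also
\cite{BSS,Elek}. His quantitative bound loses a logarithmic factor as well.

\section{Combinatorial version}

\subsection{Isolating a set}\label{SEC:ISOLATE}

Consider any graph, finite or infinite, and fix $k\ge1$. Let $\RR_k$ be the
family of nonempty sets of at most $k$ nodes that induce connected subgraphs.
For $A\in\RR_k$, let $\partial A$ be the set of edges with exactly one end in
$A$, and put $h(A)=|\partial A|/|A|$.

It is convenient to charge each deleted edge to one or both of its ends. So we
work with sets $F$ of \emph{arcs} (oriented edges), and call $F$
\emph{$k$-splitting} if its underlying edge set is. To \emph{isolate} a set
$A\in\RR_k$ means to remove from $F$ all arcs with tail in $A$, and then to
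insert all arcs going from $A$ to its complement. This changes outdegrees only
on $A$, and their average over $A$ becomes $h(A)$.

\begin{lemma}\label{LEM:ISOLATE}
A $k$-splitting set of arcs remains $k$-splitting if we simultaneously isolate
any family of disjoint sets from $\RR_k$.
\end{lemma}

\begin{proof}
Every edge leaving a member of the family is now cut, and nothing has changed
on the edges that meet no member. So each new component is contained in a
member of the family or in an old component.
\end{proof}

\subsection{Linear programming duality}

The finite case shows what isolation is good for. Let $G$ have $n$ nodes. A
\emph{fractional partition} is a system of weights $x_A\ge0$ $(A\in\RR_k)$ with
$\sum_{A\ni v}x_A=1$ at every node $v$. Following \cite{Lov}, let
$\sep_k^*(G)$ be the minimum of $\frac1{2n}\sum_Ax_A|\partial A|$ over all
fractional partitions.

\begin{prop}\label{PROP:FIN}
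Every finite graph $G$ satisfies $\sep_k(G)\le2\,\sep_k^*(G)$.
\end{prop}

\begin{proof}
Take a smallest $k$-splitting set of arcs, and let $w$ be its outdegree
function. Isolating a set $A\in\RR_k$ cannot decrease the number of arcs, so
$\sum_{v\in A}w(v)\le|\partial A|$. Hence for every fractional partition,
\[
n\,\sep_k(G)=\sum_vw(v)=\sum_Ax_A\sum_{v\in A}w(v)\le\sum_Ax_A|\partial A|.
\qedhere
\]
\end{proof}

This removes the logarithm from \cite[Theorem~6]{Lov}. (It can also be obtained
by the randomized rounding of Kleinberg and Tardos \cite{KlTa}.) No smaller
constant works for all $k$ and $D$: we have $\sep_k(K_{k+1})=k/(k+1)$, while
weight $1/k$ on every $k$-element set shows that $\sep_k^*(K_{k+1})\le1/2$.

The constraints $\overline w(A)\le h(A)$ met in this proof are those of the dual
program. To satisfy them we did not need a smallest set of arcs, only one that
cannot be improved by isolating a set. We can search for such a set locally.

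\section{Local improvement in graphings}\label{SEC:MAIN}

\subsection{The improvement process}

Let $S_0,\dots,S_{m-1}$ be sets of nodes in a graph. We define sets of arcs
$F_0,\dots,F_m$, and write $w_t$ for the outdegree function of $F_t$. Let $F_0$
consist of all arcs. The \emph{candidates} in round $t$ are the node sets of
those components of the subgraph induced by $S_t$ that have at most $k$ nodes.
We get $F_{t+1}$ from $F_t$ by isolating every candidate $A$ with
$\overline{w_t}(A)>h(A)$. The \emph{gain} at a node $x$ is
\[
\gamma_t(x)=
\begin{cases}
\max\{0,\ \overline{w_t}(A)-h(A)\},&\text{if $x$ lies in a candidate $A$ of round $t$},\\
0,&\text{otherwise}.
\end{cases}
\]

The values $w_{t+1}(x)$ and $\gamma_t(x)$ are determined by the ball $B(x,k)$,
its intersection with $S_t$, and the values of $w_t$ on $B(x,k-1)$. By
induction, all the values $w_t(x)$ and $\gamma_t(x)$ are determined by the ball
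$B(x,mk)$ together with its intersections with $S_0,\dots,S_{m-1}$. The process
makes no choices, so this dependence is invariant under isomorphisms.

\begin{lemma}\label{LEM:PROCESS}
If $S_0,\dots,S_{m-1}$ are Borel sets in a graphing $\Gb$, then
\[
\int w_t\,d\lambda\ge\sep_k(\Gb)\quad\text{for every $t$},
\qquad\text{and}\qquad
\sum_{t=0}^{m-1}\int\gamma_t\,d\lambda\le D.
\]
\end{lemma}

\begin{proof}
The edge set $T$ underlying $F_t$ is Borel, and it is $k$-splitting by
Lemma~\ref{LEM:ISOLATE}. By \eqref{EQ:MTP}, the indegree and the outdegree of
$F_t$ have the same integral, so $\int\deg_T\,d\lambda\le2\int w_t\,d\lambda$.
This gives the first inequality.

On each candidate of round $t$, the gain $\gamma_t$ equals the average of
$w_t-w_{t+1}$, and outside the candidates both functions vanish. Applying
\eqref{EQ:AVG} to the subgraph formed by the edges inside candidates, we get
$\int\gamma_t\,d\lambda=\int(w_t-w_{t+1})\,d\lambda$. The sum telescopes, and
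$w_0-w_m\le D$.
\end{proof}

\subsection{A local dual solution}

\begin{theorem}\label{THM:LOCAL}
For every $k\ge1$ and $\eps>0$ there is a local function $g$ such that in every
graphing $\Gb$,
\[
\text{\rm(a)}\quad\overline g(A)\le h(A)\ \text{ for all }A\in\RR_k,
\qquad\qquad
\text{\rm(b)}\quad\int g\,d\lambda\ge\sep_k(\Gb)-\eps.
\]
\end{theorem}

\begin{proof}
Put $p=2^{-k(D+1)}$, choose an integer $m\ge D/(p\eps)$, and let $r=mk$. Run the
process with random sets, putting each node into each $S_t$ independently with
probability $1/2$, and define
\begin{equation}\label{EQ:G}
g(x)=\E\,\frac1m\sum_{t=0}^{m-1}\Bigl(w_t(x)-\frac{\gamma_t(x)}p\Bigr).
\end{equation}
This expectation involves only the finitely many coin tosses in $B(x,r)$, and it
depends only on the isomorphism type of this ball. So $g$ is a local function.

\smallskip
(a) A set $A\in\RR_k$ is a candidate in round $t$ exactly when $S_t$ contains
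$A$ and misses its outside neighbors. This event prescribes at most $k(D+1)$
tosses, so it has probability at least $p$. It is independent of $w_t$, which
depends on earlier rounds only. Since gains are nonnegative, every $x\in A$
satisfies
\[
\E\gamma_t(x)\ge p\,\E\max\{0,\ \overline{w_t}(A)-h(A)\}
\ge p\,\bigl(\E\,\overline{w_t}(A)-h(A)\bigr).
\]
Averaging over $x\in A$ and over $t$ gives $\overline g(A)\le h(A)$.

\smallskip
(b) Independent tosses at all points of $I$ need not produce Borel sets, so we
let distant points share their coins. There is a Borel coloring of $I$ with
countably many colors in which the nodes of each $r$-ball have distinct colors.
Indeed, as in \cite{KST}, regard $I$ as a Borel subset of $\R$, enumerate the
open intervals with rational ends, and color $x$ by the first interval that
contains $x$ and no other node of $B(x,2r)$.

Now toss one coin for each color and each round, and let $S_t$ be the union of
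the color classes whose coins show heads in round $t$. Within any $r$-ball the
tosses are still independent, so \eqref{EQ:G} remains valid at every $x$. For
every outcome the sets $S_t$ are Borel, and Lemma~\ref{LEM:PROCESS} gives
\[
\int\frac1m\sum_{t=0}^{m-1}\Bigl(w_t-\frac{\gamma_t}p\Bigr)\,d\lambda
\ge\sep_k(\Gb)-\frac D{pm}\ge\sep_k(\Gb)-\eps.
\]
The integrand is a bounded Borel function of the node and the outcome jointly.
Taking expectations and using Fubini's theorem, we obtain (b).
\end{proof}

\subsection{Local equivalence and hyperfiniteness}

\begin{proof}[Proof of Theorem~\ref{THM:MAIN}]
Let $g$ be as in Theorem~\ref{THM:LOCAL}. Let $T$ be a Borel $k$-splitting set
in any graphing $\Gb$, and put $H=\Gb\setminus T$. Each component $A$ of $H$
belongs to $\RR_k$ and has $\partial A\subseteq T$, so
$\overline g(A)\le h(A)\le\overline{\deg_T}(A)$. By \eqref{EQ:AVG}, it follows
that $\int g\,d\lambda\le\int\deg_T\,d\lambda$. Together with (b), this shows
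that
\begin{equation}\label{EQ:SANDWICH}
\sep_k(\Gb)-\eps\le\int g\,d\lambda\le2\,\sep_k(\Gb)
\end{equation}
for every graphing $\Gb$. The integral is the same for $\Gb_1$ and $\Gb_2$, so
$\sep_k(\Gb_2)-\eps\le2\,\sep_k(\Gb_1)$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:SEQ}]
The average of $g$ over $G_n$ tends to its integral over $\Gb$. Applying
\eqref{EQ:SANDWICH} to $G_n$ and to $\Gb$, and letting $n\to\infty$ and then
$\eps\to0$, we get the stated inequalities. They imply the last assertion,
since $\sep_k$ is nonincreasing in $k$, and any finitely many of the $G_n$ have
$\sep_k(G_n)=0$ for large $k$.
\end{proof}

\section{Fractional partitions in graphings}

The rounding theorem of \cite{Lov}, which we did not need, is now a
consequence. A \emph{fractional partition} of a graphing is a Borel probability
measure $\tau$ on $\RR_k$ such that $\int\overline f\,d\tau=\int f\,d\lambda$
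for every bounded Borel function $f$ on $I$. Let $\sep_k^*(\Gb)$ be the infimum
of $\frac12\int h\,d\tau$ over all fractional partitions.

\begin{corollary}\label{COR:FRAC}
Every graphing satisfies $\sep_k^*(\Gb)\le\sep_k(\Gb)\le2\,\sep_k^*(\Gb)$.
\end{corollary}

\begin{proof}
If $T$ is a Borel $k$-splitting set and $H=\Gb\setminus T$, then by
\eqref{EQ:AVG} the distribution $\tau$ of $H(x)$ is a fractional partition, and
$\int h\,d\tau\le\int\deg_T\,d\lambda$. This gives the first inequality. For
the second, Theorem~\ref{THM:LOCAL} shows that every fractional partition
$\tau$ satisfies
\[
\sep_k(\Gb)-\eps\le\int g\,d\lambda=\int\overline g\,d\tau\le\int h\,d\tau.
\qedhere
\]
\end{proof}

The factor in \cite[Theorem~11]{Lov} is $\log_2(8D/\sep_k^*(\Gb))$. It is at
least $4$, because $\sep_k^*(\Gb)\le D/2$, so the corollary implies that theorem
under either normalization of the edge measure.

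\section{Concluding questions and remarks}

{\bf 1.} The first question in \cite[Section~5]{Lov} is whether a constant
factor suffices in the comparison of $\sep_k$ with $\sep_k^*$, for graphs, for
graphings, and in the limit $k\to\infty$. By Proposition~\ref{PROP:FIN} and
Corollary~\ref{COR:FRAC}, the factor $2$ suffices in all three cases. For
general covering problems the logarithm is necessary, as shown there. What
helps with cuts is that when a new piece overlaps old ones, the remainders of
the old pieces stay cut off at no further cost.

\medskip
\noindent{\bf 2.} What is the best constant in Theorem~\ref{THM:MAIN}? It is
larger than $1$ by \cite[Example~21.12]{Book}. Complete graphs show that $2$ is
best possible in Corollary~\ref{COR:FRAC}, but we have no comparable example of
two locally equivalent graphings.

\medskip
\noindent{\bf 3.} Lov\'asz also proves an exact duality formula for $\sep_k^*$,
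and deduces that locally equivalent graphings have equal values of $\sep_k^*$
\cite[Theorems~15 and~12]{Lov}. We have neither used nor reproved these
results. His question whether $\sep_k$ and $\sep_k^*$ have the same limit as
$k\to\infty$ is not decided by our argument.

\end{document}
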